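\documentclass[aps,prl,twocolumn,amsmath,amssymb,letterpaper]{revtex4}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\En}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{\tilde{n}}
\newcommand{\rv}{\boldsymbol{r}}
\newcommand{\kv}{\boldsymbol{k}}
\newcommand{\proj}{|\psi\rangle\langle\psi|}
\newcommand{\refeq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Long-range vortex-lattice order of interacting Hofstadter bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that bosons condensing on a square lattice in a magnetic field break translation symmetry. We prove that this order survives all quantum and thermal fluctuations in the two-dimensional Bose-Hubbard model at high density and low temperature. The result holds at flux $1/2$ for every chemical potential above the band bottom. It holds in an interval above the band bottom at fluxes $1/3$, $2/3$, $2/5$ and $3/5$, and at any other rational flux that passes a finite-dimensional test. It is uniform in system size, assumes no condensate, and includes nonzero temperatures, where there is none. The proof is a Peierls argument for the outcomes of coherent-state measurements, and needs neither a gap nor reflection positivity.
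\end{abstract}

\maketitle

A magnetic field with a noninteger rational flux $\alpha=p/q$ per plaquette leaves a particle on the square lattice with $q$ degenerate lowest states \cite{Zak,Hofstadter}. No superposition of these is invariant under both lattice translations. Bosons that condense must therefore choose a spatial pattern, and their interactions make the choice.

The Hofstadter Hamiltonian has been realized with laser-assisted tunneling \cite{Aidelsburger}, and a Bose gas has been condensed in it at $\alpha=\frac12$ \cite{Kennedy}. The corresponding vortex patterns have recently been imaged in Josephson junction arrays \cite{Li}.

Powell, Barnett, Sensarma, and Das Sarma \cite{Powell,Powell2} showed that superfluid order in this system implies broken translation symmetry. They found the patterns by minimizing over $q\times q$ periodic condensates and developed a Bogoliubov expansion about them. The group-theoretic mechanism is general \cite{Balents}, and the checkerboard and striped patterns go back to work on frustrated arrays \cite{Teitel}. Fluctuations have also been treated in spin-wave and cluster approximations \cite{Duric}. None of this establishes order in the infinite quantum system. In particular, an argument that starts from a condensate does not apply at temperature $T>0$, where two dimensions allow none \cite{Mermin}.

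In this work, we prove that the Bose-Hubbard model has long-range order in its currents or density, at both zero and nonzero temperature. To our knowledge, this is the first proof of vortex-lattice order in the quantum model. The closest rigorous methods do not cover it. Quantum Pirogov-Sinai theory \cite{QPS} and the quantum Peierls condition \cite{Yin} perturb about discrete classical models, whereas here the hopping is large and the phase is soft. The semiclassical method of Ref.~\cite{BCS} requires reflection positivity, which is not known for this model, and does not reach $T=0$. Vortex order has been argued for in the classical XY limit \cite{Nussinov}, and the recent work on the Abrikosov problem \cite{Abrikosov} concerns a continuum mean-field functional.

We first show that the periodic patterns minimize the mean-field energy among all configurations, with a definite cost for every defect. We then bound the probability of a domain wall in the exact Gibbs state. Measuring the field near the wall gives positive probabilities despite the complex hopping. The wall can be cut out at a small cost per unit length even when the phase wanders along it. Finally, the free energies of the domains left behind are controlled by the Gibbs state itself, through a continuity argument.


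Our model is defined on an $L\times L$ torus, with $L$ a multiple of $q$, by
\begin{equation}
\mathcal{H}=t\sum_{ij}b_i^\dagger K_{ij}b_j+\sum_j\Big[\frac U2 n_j(n_j-1)-\mu n_j\Big].
\end{equation}
Here $t,U>0$ and $K=-(S_x+S_y+\text{h.c.})$, with $(S_x\psi)_j=\psi_{j-\hat x}$, $(S_y\psi)_j=\omega^{x_j}\psi_{j-\hat y}$, and $\omega=\ee^{2\pi\ii\alpha}$. The magnetic translations are $(\Tm_x\psi)_j=\omega^{y_j}\psi_{j-\hat x}$ and $(\Tm_y\psi)_j=\psi_{j-\hat y}$. With the magnetic rotations and time-reversed reflections, they generate the symmetry group \cite{Powell2}. We use one standard property of $K$, which follows from Chambers' formula and the Perron-Frobenius theorem \cite{Chambers,Powell2}. In the Brillouin zone of a $q\times q$ unit cell, the lowest band attains its minimum $\nu_0$ only at $\kv=0$, where it has positive curvature and degeneracy exactly $q$.

Define $u=U/t<1/\ee$, $\nu=\mu/t$, $\tau=UT/t^2$, and $a_j=\sqrt u\,b_j$. The Gibbs state is $\sigma_0\propto\ee^{-H/\tau}$, where $H$ is obtained by substituting $a_j$ for $\psi_j$, in normal order, in
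\begin{equation}
E(\psi)=\langle\psi,(K-\nu)\psi\rangle+\tfrac12\sum_j|\psi_j|^4 .
\end{equation}
We fix $\gamma=\nu-\nu_0>0$. The small parameter is
\[
\eps=u+\tau\ln(1/u).
\]
The mean density $\rho$ is of order $1/u$, so small $\eps$ means $\rho\gg1$ and $T\ll t\rho/\ln\rho$.

A \emph{pattern} is a nonzero $q\times q$ periodic configuration $\phi$, and its multiples $\ee^{\ii\theta}\phi$ form a \emph{circle}. Given patterns $\phi^1,\ldots,\phi^M$ with distinct circles, let $d^s_W(\psi)$ be the Euclidean distance from $\psi$ to circle $s$ on a set of sites $W$, and let $d_W=\min_sd^s_W$. We call $(\alpha,\nu)$ \emph{rigid} if there are such circles, forming one orbit of the symmetry group, and a constant $c>0$ such that on every torus
\begin{equation}\label{Rigid}
E(\psi)-E(\phi^s)\ge c\sum_{\langle RR'\rangle}d_{R\cup R'}(\psi)^2 .
\end{equation}
The sum is over neighboring $q\times q$ unit cells.

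We prove two statements. First, rigidity holds at $\alpha=\frac12$ for all $\gamma>0$, and at $\alpha=\frac13,\frac23,\frac25,\frac35$ for all sufficiently small $\gamma>0$. Second, for every rigid $(\alpha,\nu)$ there is an integer $\ell$ such that, for $L$ any multiple of $\ell$,
\begin{equation}\label{Main}
\langle O_iO'_j\rangle_{\sigma_0}=\frac1M\sum_{s=1}^MO_i(\phi^s)\,O'_j(\phi^s)+o(1).
\end{equation}
Here $O_i=a_i^\dagger a_{i+\rv}$ and $O'_j=a_j^\dagger a_{j+\rv'}$, with $\rv$ and $\rv'$ fixed, which covers densities and currents. \emph{The error tends to zero with $\eps$, uniformly in $L$, $i$, and $j$.} Every circle is moved by $\Tm_x$ or $\Tm_y$, and bilinears distinguish the circles. Thus \refeq{Main} gives translation-breaking long-range order at fixed small $\eps$ as $L\to\infty$. We take $T>0$ in the proof. The limit $T\to0$ at fixed $L$ then gives the same result for the equal mixture of ground states.

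Throughout, $c$ and $C$ are positive constants depending only on $\alpha$ and $\nu$, whose values may change from line to line. In the small-$\gamma$ argument they are also independent of $\gamma$.


Rigidity at $\alpha=\frac12$ follows from a sum of squares. Assign half of each link to each adjacent plaquette. The resulting plaquette hopping matrix has eigenvalues $\pm1/\sqrt2$, each twice. If $\Pi_\square$ projects on the upper pair, then $\nu_0=-2\sqrt2$ and, up to a constant,
\[
E=\sum_\square\Big[\sqrt2\,|\Pi_\square\psi|^2+\tfrac18\sum_{j\in\square}(|\psi_j|^2-\gamma)^2\Big].
\]
In a gauge with equal phases on the four links, the kernel of $\Pi_\square$ consists of the vectors $\psi_j=z_1+z_2\ii^j$, $j=0,\ldots,3$. On these the quartic term is $\frac12(|z_1|^2+|z_2|^2-\gamma)^2+|z_1z_2|^2$. Each plaquette energy therefore vanishes on exactly two circles and grows at least quadratically away from them. They have density $\gamma$ and gauge-invariant link phases $\pm\pi/4$. The values on a single link fix both the circle and the point on it, and continue uniquely to the next plaquette with opposite circulation. This gives two checkerboard patterns related by translation. Chaining the plaquette bounds across shared links gives \refeq{Rigid}.

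For general $\alpha$ and small $\gamma$, the patterns are selected within the lowest single-particle level. Periodic configurations form a space $\mathbb C^q\otimes\mathbb C^q$, with $S_{x,y}$ acting on the first factor and $\Tm_{x,y}$ on the second. The lowest level consists of multiples of $v\otimes z$, where $v$ is fixed and both vectors are normalized. Write $S^{\rv}=S_x^{r_x}S_y^{r_y}$, and similarly for $\Tm$. The operators $S^{\rv}(\Tm^{\rv})^{-1}$ multiply by the $q^2$ periodic plane waves. By Parseval's identity, the mean squared density divided by the squared mean density is
\begin{equation}\label{Beta}
\beta(z)=\sum_{\rv\in\mathbb Z_q^2}w_{\rv}\,|\langle z,\Tm^{\rv}z\rangle|^2,\quad w_{\rv}=|\langle v,S^{\rv}v\rangle|^2 .
\end{equation}
This is the lattice form of an overlap formula known for the lowest Landau level \cite{Nier,Abrikosov}. Our \emph{test} is that the minima of $\beta$, modulo phase, have nondegenerate Hessians, form one symmetry orbit, and are each invariant under some rotation by $\pi$.

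The test can be carried out exactly for $\alpha=\frac13$ and $\frac25$, and complex conjugation gives $\frac23$ and $\frac35$. In both cases $v_n\propto1+\sqrt q\,\delta_{n0}$ solves Harper's equation $v_{n+1}+v_{n-1}+2\cos(2\pi\alpha n)v_n=-\nu_0v_n$, with $-\nu_0=2+2/(\sqrt q+1)$. Being positive, it is the lowest state. For $\rv\ne0$,
\[
(\sqrt q+1)\sqrt{w_{\rv}}=\begin{cases}1+\sqrt q/2,&r_xr_y=0,\\ |\cos(\pi\alpha r_xr_y)|,&\text{otherwise.}\end{cases}
\]
The least weight, $w_*=\sin^2(\pi/2q)/(\sqrt q+1)^2$, occurs exactly on the diagonals $r_y=\pm r_x$. The $\Tm^{\rv}$ are an orthogonal operator basis, so the squared overlaps in \refeq{Beta} sum to $q$. Hence
\[
\beta=1+(q-1)w_*+\sum_{\rv\neq0}(w_{\rv}-w_*)|\langle z,\Tm^{\rv}z\rangle|^2,
\]
which is minimal when all overlaps off the diagonals vanish.

Choose a basis in which $\Tm^{(1,1)}$ is diagonal and $\Tm^{(1,-1)}$ is a cyclic shift. The condition then says that $z_n\bar z_{n'}$ depends only on $n-n'$ for $n\ne n'$. As $q$ is prime, either one component of $z$ is nonzero or all are. In the second case $|z_n|=|z_{n+2}|$, so $|z_n|$ and then $z_{n+1}/z_n$ are constant. The minima are thus the $2q$ eigenvectors of $\Tm^{(1,\pm1)}$, which describe diagonal stripes. Translations and a quarter turn permute them transitively. A half turn preserves the stripe direction, so it fixes any given minimum when combined with a suitable translation. Finally, near $z_n=\delta_{n0}$ the penalized overlaps linearize, up to phases, to $\bar z_n+\omega^kz_{-n}$ with $n,k\ne0$. These all vanish only if $z_n=0$ for $n\ne0$, so the Hessian is nondegenerate.


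We now show, for any rational $\alpha$, that the test implies rigidity at small $\gamma$. Put $A=K-\nu_0$ and $\psi=\sqrt\gamma\chi$, and collect the values in each cell into $\chi_R\in\mathbb C^{q^2}$. Then
\[
E/\gamma=\langle\chi,A\chi\rangle+\gamma\sum_RV(\chi_R),
\]
with $V(x)=\sum_j(\frac12|x_j|^4-|x_j|^2)$. Write $(A\chi)_R=A_0\chi_R+\sum_eA_e(\chi_{R+e}-\chi_R)$, where $e$ runs over the four neighbors and $A_{-e}=A_e^\dagger$. Let $\Pi$ project on the orthogonal complement of $\ker A_0$. The property of the lowest band stated above gives $A(\kv)\ge c(\Pi+\kv^2)$, so that
\begin{equation}\label{Kinetic}
\langle\chi,A\chi\rangle\ge c\sum_R\big(|\Pi\chi_R|^2+|\nabla\chi_R|^2\big),
\end{equation}
where $\nabla$ denotes differences between neighboring cells.

A periodic configuration has energy $h_0(x)=\langle x,A_0x\rangle+\gamma V(x)$ per cell. Eliminating $\Pi x=O(\gamma)$ by the implicit function theorem leaves $\gamma[V+O(\gamma)]$ on $\ker A_0$. There $V=q^2(\beta\bar n^2/2-\bar n)$, where $\bar n$ is the mean of $|x_j|^2$. Each minimum of $\beta$ therefore continues to a unique circle of stationary points of $h_0$, with the same symmetries. Let $\gamma V_0$ be their common energy, $d(x)$ the distance to these circles, and $x^\circ$ the nearest point on them. Fix a smooth cutoff $\zeta(d)$, equal to $1$ near $d=0$ and supported where $x^\circ$ is smooth. Define
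\[
y(x)=\zeta(d)\,\Pi x^\circ,\qquad \xi(x)=\Pi x-y(x).
\]
The map $y$ and its derivatives are $O(\gamma)$. With $y_R=y(\chi_R)$,
\begin{equation}\label{Square}
\langle\chi,A\chi\rangle=\langle\chi-y,A(\chi-y)\rangle+\operatorname{Re}\langle y,A(2\chi-y)\rangle .
\end{equation}
By \refeq{Kinetic}, the first term is at least $c\sum_R(|\xi(\chi_R)|^2+|\nabla\chi_R|^2)$.

The $A_0$ part of the second term combines with $\gamma V$ to give $\gamma\tilde V=h_0-\langle\xi,A_0\xi\rangle$. Explicitly,
\[
\tilde V=V+\gamma^{-1}\operatorname{Re}\langle y,A_0(2\xi+y)\rangle .
\]
This function is stationary on the circles and equals $V$ outside a fixed ball. Inside the ball its second derivatives are bounded uniformly in $\gamma$. The surface $\xi=0$ contains the circles and is $O(\gamma)$ from $\ker A_0$, and on it $\tilde V=V+O(\gamma)$, all in the $C^2$ sense. So $\tilde V-V_0\ge cd^2$ on this surface. Taylor expansion off the surface, together with the quartic growth of $V$, gives $\tilde V-V_0\ge cd^2-C|\xi|^2$ everywhere.

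The remaining part of \refeq{Square} is a sum over pairs $x=\chi_R$, $x'=\chi_{R+e}$. Each contributes $\Omega_e(x)[x'-x]+O(\gamma|x'-x|^2)$, where
\[
\Omega_e=\operatorname{Re}\langle y,(A_e-A_e^\dagger)(2\,\dd x-\dd y)\rangle
\]
is a compactly supported one-form of size $O(\gamma)$. On the tangent $\ii x$ to a circle it equals $\langle x,Jx\rangle-\langle x-y,J(x-y)\rangle$, with $J=\ii(A_e-A_e^\dagger)$. The first term is the current through a cell face, which vanishes by current conservation and the half-turn symmetry. The second vanishes because $x-y\in\ker A_0$ and $J$ is a derivative of $A(\kv)\ge0$ at $\kv=0$.

It follows that $G_e(x)=\zeta(d)\,\Omega_e(x^\circ)[x-x^\circ]$ obeys $\dd G_e=\Omega_e$ on the circles, so $|\Omega_e-\dd G_e|\le C\gamma d$ everywhere. Each pair then contributes $G_e(x')-G_e(x)$, which sums to zero, and an error at most $C\gamma^{3/2}d(x)^2+C\gamma^{1/2}|x'-x|^2$. For small $\gamma$ all errors are absorbed. Hence $E/\gamma$ exceeds its value on the patterns by at least $c\gamma\sum_R[d(\chi_R)^2+|\nabla\chi_R|^2]$, which implies \refeq{Rigid}.


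We turn to fluctuations, assuming only rigidity. Add a constant per site to $E$ and $H$ so that $E(\phi^s)=0$. The free energy $\Fe(\sigma)=\langle H\rangle_\sigma-\tau\En(\sigma)$, with $\En$ the entropy, is convex. We write its minimum as $\Fe(\sigma_0)=fL^2$. A coherent trial state gives $f\le0$.

Coherent states on a set $X$ obey $a_j|\psi\rangle=\psi_j|\psi\rangle$ and resolve the identity with measure $\prod_j\dd^2\psi_j/\pi u$. \emph{Measuring} $X$ in a state $\sigma$ gives the outcome $\psi$ with density $P(\psi)=\Tr\langle\psi|\sigma|\psi\rangle$ and leaves the state $\sigma_\psi=\proj\otimes\langle\psi|\sigma|\psi\rangle/P$. The averages $\Ex$ over outcomes are consistent for different $X$. They give antinormally ordered expectation values. Reordering a term of degree at most four costs $O(u)$ times $1+\sum\langle\nt_j\rangle$, where $\nt_j=a_j^\dagger a_j$ and the sum is over the sites involved.

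Let $F(\Lambda|\psi)$ be the minimum of $\Fe$ over states that are coherent, with values $\psi$, outside $\Lambda$. Thus $F(\emptyset|\psi)=E(\psi)$, and
\[
\Delta_X(\psi)=F(X^{\rm c}|\psi)-fL^2\ge0 .
\]

Large occupations are controlled by the bound
\begin{equation}\label{Moment}
\sum_{j\in W}\langle\nt_j^2\rangle_\sigma\le C\big[\Fe(\sigma)-fL^2+|W|\big],
\end{equation}
valid for $\eps\le1$ and every $\sigma$ and $W$. To prove it, note that $\Tr\ee^{-\nt_j}\le2/u$, so any one-site state obeys
\begin{equation}\label{Entropy}
\tau\En\le C\eps(1+\langle\nt_j\rangle).
\end{equation}
Let $\sigma'$ be the Gibbs state of $H-\frac14\sum_W\nt_j^2$, and let $x^2$ be the largest value of $\langle\nt_j^2\rangle_{\sigma'}$ on the torus. Empty the site where it occurs. By Cauchy-Schwarz, subadditivity and \refeq{Entropy}, the modified free energy changes by at most $-x^2/4+C(1+x)$. It cannot decrease, so $x\le C$. Therefore $\Fe(\sigma)-\frac14\sum_W\langle\nt_j^2\rangle_\sigma\ge\Fe(\sigma')-C|W|\ge fL^2-C|W|$, as claimed. Applying \refeq{Moment} to the state that attains $F(X^{\rm c}|\psi)$, with $W$ the sites where $\psi$ is large, gives
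\begin{equation}\label{Tail}
\sum_{j\in X:\,|\psi_j|>C}|\psi_j|^4\le C\Delta_X(\psi).
\end{equation}

The basic quantum estimate says that measuring the Gibbs state costs little free energy, even after the outcomes are reweighted. Suppose that $0\le Y(\psi)\le C_Y|X|$ and that all first and second partial derivatives of $Y$ are bounded by $C_Y$. Let $\Ex_Y$ be the average with density $P_Y\propto\ee^{-Y}P$, where $\sigma=\sigma_0$. Then
\begin{equation}\label{Tilt}
\Ex_Y\Delta_X\le\Ex_Y\big[\Fe(\sigma_\psi)-fL^2\big]\le C_Y'\,\eps|X|
\end{equation}
for small $\eps$. The constant $C'_Y$ and the threshold for $\eps$ depend on $C_Y$, but not on $X$ or $L$. Exponential tilts of measurement outcomes are also used, for a different model, in Ref.~\cite{Mishra}.

For the proof, consider $\varrho=\sigma_0^{1/2}\proj\sigma_0^{1/2}\le\sigma_0$, which has the same nonzero spectrum as $P\sigma_\psi$. Operator monotonicity of the logarithm gives $\Tr\varrho\ln\varrho\le\Tr\varrho\ln\sigma_0$, that is,
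\[
\Tr\big(\sigma_0H\proj\big)-\tau P\En(\sigma_\psi)\le P\,(fL^2-\tau\ln P).
\]
Multiply by $\ee^{-Y}$ and integrate over $\psi$. Since $a_j^\dagger\proj=(\bar\psi_j+u\,\partial_{\psi_j})\proj$, integration by parts replaces the first term by $P\langle H\rangle_{\sigma_\psi}$. There are no boundary terms, because all moments are finite on a finite torus. Each remainder has a factor $u$, at most two derivatives of $\ee^{-Y}$, and degree at most three in the fields. Their sum is at most $C_Y'u\,\ee^{-Y}P\sum_j\langle1+\nt_j^2\rangle_{\sigma_\psi}$, with $j$ in or next to $X$.

For the last term, $-\ln P\le-\ln P_Y+C_Y|X|$. Comparison with the Gaussian density $\prod_ju\,\ee^{-|\psi_j|^2}$ gives $\Ex_Y(-\ln P_Y)\le\sum_j[\ln(1/u)+\Ex_Y|\psi_j|^2]$. We bound all the moments by \refeq{Moment}. The middle member of \refeq{Tilt}, a finite number $x$, then obeys $x\le C_Y'\eps(x+|X|)$. This proves the estimate.

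Short-range order follows from energy alone. Give each $q\times q$ square, in any position, the \emph{label} $s$ of the circle nearest to $\psi$ on it. Ties have probability zero. Let $\sigma$ be invariant under phase rotations and cell translations, with $\Fe(\sigma)\le fL^2+C\eps$. Equations~(\ref{Moment}) and (\ref{Entropy}) and reordering give $\Ex E(\psi)-fL^2\le C\eps L^2$. By Eqs.~(\ref{Rigid}) and (\ref{Tail}), both $\Ex d_W^2$ and the large-field part of $\Ex|\psi_j|^4$ are $O(\eps)$ on any window $W$ of fixed size. The phase is uniformly distributed, so
\begin{equation}\label{Local}
\Ex G=\sum_s\pi_s\int\frac{\dd\theta}{2\pi}\,G(\ee^{\ii\theta}\phi^s)+o(1),
\end{equation}
where $\pi_s$ is the probability that a cell has label $s$. This holds for any function $G$ on $W$ that grows at most quartically and is continuous at almost every point of the circles.

Long-range order is measured by $\kappa$, the largest probability in $\sigma_0$ that two given $q\times q$ squares have different labels. We have just seen that $\kappa\to0$ with $\eps$ at fixed $L$. Our task is to make this uniform in $L$.


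To remove a domain wall we use two larger scales. Divide the torus into \emph{tiles} $Q$ of side $m$, a multiple of $q$, and \emph{blocks} $B$ of side $\ell$, a multiple of $8m$. From now on $o(1)$ may depend on these and other auxiliary parameters, but not on $L$ or the regions considered. Let $\delta$ be one fifth of the least distance between two circles on a cell. Blocks \emph{touch} if they share a side or corner.

Let $\Gamma$ be a union of blocks, and assign labels to all other blocks so that touching blocks agree. The \emph{collar} $\Col$ consists of the $N_\Col$ labeled blocks that touch $\Gamma$. Let $\psi$ be given on $X\supset\Gamma\cup\Col$, and let $\Lambda^s$ be the set of sites outside $X$ in blocks labeled $s$. For $\ell/4\le k<\ell/2$, we cut the links that leave the set $Z_k$ of sites within distance $k$ of $\Gamma$, in the maximum norm.

Before cutting, we align the phase. Suppose that a tile $Q$, in a block labeled $s$, contains an end of a cut link and has $d_Q^s\le2\delta$. Let $\theta_Q\in(-\pi,\pi]$ be the phase of the nearest point of circle $s$. Multiply $\psi_j$ by $\ee^{-\ii\theta_Q\zeta_j}$, where $\zeta_j$ rises linearly from $0$ on the outermost sites of $Q$ to $1$ at depth $\sqrt m$, and equals $1$ further in. Doing so in all such tiles gives $\psi'$.

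This costs at most $C\sqrt m$ per tile. Indeed $\sum|\nabla\zeta|^2\le C\sqrt m$, and for the exact pattern the term linear in $\nabla\zeta$ vanishes by stationarity. The deviation from the pattern adds at most $C\delta(\sum|\nabla\zeta|^2)^{1/2}$.

Let $\psi^{\rm in}$ equal $\psi'$ on $Z_k$ and the assigned patterns elsewhere. Let $\psi^s$ equal $\psi'$ on the sites labeled $s$ outside $Z_k$, and $\phi^s$ elsewhere. Then
\begin{equation}\label{Cut}
F(X^{\rm c}|\psi)\ge E(\psi^{\rm in})+\sum_sF(\Lambda^s|\psi^s)-\Xi_k,
\end{equation}
where $\Xi_k$ is the alignment cost plus the sum of $|\psi'_j-\phi^s_j|^2$ over both ends of each cut link. To check this, recall that $E(\phi^s)=0$. All terms away from the cut then agree on the two sides. Because hopping is bilinear, a cut link leaves exactly $2\operatorname{Re}[(\psi'_i-\phi^s_i)^*K_{ij}(\psi'_j-\phi^s_j)]$.

We average over $k$, as in De Giorgi's slicing argument. Each link is cut for at most one $k$, and each tile is aligned for at most $m+1$ values of $k$. In an aligned tile, $\sum_j|\psi'_j-\phi^s_j|^2\le Cm^{3/2}$. The mean cost therefore obeys
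\begin{equation}\label{Cost}
\overline{\Xi}\le\frac{C\ell N_\Col}{\sqrt m}+\frac C\ell{\sum_j}'(1+|\psi_j|^2),
\end{equation}
where the primed sum covers the collar tiles with $d_Q^s>2\delta$.

We next bound the free energy of a domain of arbitrary shape. If $\Lambda$ is a union of blocks, of which $N_\Lambda$ touch its complement, then for every $s$,
\begin{equation}\label{Domain}
F(\Lambda|\phi^s)\le f|\Lambda|+\vartheta\ell N_\Lambda,
\end{equation}
where $|\Lambda|$ counts sites and $\vartheta=C(\kappa+m^{-1/2})+o(1)$. The volume term contains the exact free energy density. The case $N_\Lambda=0$ is immediate, and otherwise we construct a trial state from $\sigma_0$.

By symmetry, some $q\times q$ square has label $s$ with probability at least $1/M$. Measure it, keep the outcomes with that label, and average the resulting state over cell translations. Call the result $\sigma$. Since $\Fe(\sigma_\psi)\ge fL^2$ for every outcome, \refeq{Tilt} with $Y=0$ and convexity give $\Fe(\sigma)\le fL^2+C\eps$. So \refeq{Local} applies to $\sigma$, and $1-\pi_s\le M\kappa+4q^2/L^2$. The last term accounts for cells overlapping the measured square.

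Write $H=\sum_Rh_R$, where $h_R$ contains the sites of cell $R$ and the links leaving them upward and to the right. The restriction $\sigma_\Lambda$ obeys Shearer's inequality $\En(\sigma_\Lambda)\ge|\Lambda|\En(\sigma)/L^2$. To see this, order the cells and expand the entropy of each translate of $\Lambda$ by the chain rule. Conditioning on all earlier cells can only lower each term, by strong subadditivity \cite{Lieb}. Averaging over translates gives the inequality. Hence
\begin{equation}\label{Share}
\sum_{R\subset\Lambda}\langle h_R\rangle_\sigma-\tau\En(\sigma_\Lambda)\le f|\Lambda|+C\eps .
\end{equation}

Now take $\Gamma=\Lambda^{\rm c}$ and label all of $\Lambda$ by $s$. In the state $\sigma$, measure the collar and the sites just outside $\Lambda$. Choose $k$ at random, and prepare the collar and $\Lambda^{\rm c}$ in the coherent state $\psi^s$. Averaged over outcomes, this is a trial state for $F(\Lambda|\phi^s)$. It agrees with $\sigma$ on $\Lambda\setminus\Col$. By subadditivity, the Araki-Lieb inequality \cite{Lieb} and \refeq{Entropy}, its entropy term differs from that in \refeq{Share} by $o(1)N_\Lambda$. Up to reordering errors of the same size, its energy exceeds that in \refeq{Share} by the mean of
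\[
\sum_{R\subset\Lambda}\big[h_R(\psi^s)-h_R(\psi)\big].
\]

This sum has $O(\ell^2N_\Lambda)$ nonzero terms, each a local function of one of finitely many types. They are continuous on the circles except at $\theta=\pi$. By \refeq{Local}, we may therefore evaluate the mean on the perfect configurations $\psi=\ee^{\ii\theta}\phi^{s'}$, with weights $\pi_{s'}$ and error $o(1)N_\Lambda$. For these, $h_R(\psi)=0$ and the sum equals $E(\psi^s)$. Equation~(\ref{Cut}), with $X$ the whole torus and $E(\psi^{\rm in})\ge0$, bounds it by $\Xi_k$. By \refeq{Cost}, the mean cost is at most $C\ell N_\Lambda/\sqrt m$ for $s'=s$ and $C\ell N_\Lambda$ otherwise. This proves \refeq{Domain}.

Return to a general $\Gamma$ containing $N$ blocks, so that $N_\Col\le8N$. Let $\Lambda'$ consist of all blocks not labeled $s$, including $\Gamma$. Then $N_{\Lambda'}\le N$. No link joins $\Lambda'$ to $\Lambda^s$ or to a site where $\psi^s\ne\phi^s$, so
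\[
fL^2\le F(\Lambda^s\cup\Lambda'|\psi^s)=F(\Lambda^s|\psi^s)+F(\Lambda'|\phi^s).
\]
Using \refeq{Domain}, $F(\Lambda^s|\psi^s)\ge f(L^2-|\Lambda'|)-\vartheta\ell N$. Summed over $s$, the volume terms give $f(L^2-|\Gamma|)\ge fL^2$. Equation~(\ref{Cut}) becomes
\begin{equation}\label{Gain}
\Delta_X(\psi)\ge E(\psi^{\rm in})-\Xi_k-M\vartheta\ell N .
\end{equation}
No error proportional to the area of a domain remains.


Domain walls can now be defined so that their energy exceeds these costs. Let $\hat B$ be the block $B$ with an added margin of width $\ell/8$, and fix $0<\eta<1/32$. Call $B$ \emph{pure}, with label $s$, if at most $\eta\ell^2/m^2$ tiles of $\hat B$ have $d^s_Q>\delta$. The enlargements of touching blocks share at least $\ell^2/16m^2$ tiles, so labels are unique and touching pure blocks agree. Let $D_B$ be the sum in \refeq{Rigid} restricted to $\hat B$. If $\ell$ is large enough, given $\eta$ and $m$, then
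\begin{equation}\label{Wall}
D_B\ge2c_1\sqrt\eta\,\ell\quad\text{for every impure }B,
\end{equation}
where $c_1>0$ is independent of $\eta$, $m$, and $\ell$.

Suppose that $D_B$ is smaller. At most $CD_B$ neighboring pairs of cells in $\hat B$ have different labels. For small $c_1$, there are then a row and a column of cells with constant label. All such rows and columns share one label $s$, since they cross. A cell with another label lies in a nonconstant row and a nonconstant column, so there are at most $(CD_B)^2$ such cells. For small $c_1$, it follows that at most $\eta\ell^2/2m^2$ tiles are within $\delta$ of a circle other than $s$. Each tile with $d_Q>\delta$ contributes to $D_B$ an amount bounded below in terms of $m$. There are only $O(\ell)$ of these, so $B$ is pure for large $\ell$.

Consider the event that all $N$ blocks of $\Gamma$ are impure and all collar blocks are pure with their assigned labels. We claim that $\eta$, $m$, $\ell$, and $\kappa_0>0$ can be fixed so that, for every $\lambda>0$,
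\begin{equation}\label{Peierls}
\text{its probability in $\sigma_0$ is at most }\ee^{-\lambda N/2},
\end{equation}
provided that $\kappa\le\kappa_0$ and $\eps\le\eps_0(\lambda)$.

Let $X$ contain the sites within $2\ell$ of $\Gamma$, so $|X|\le25\ell^2N$. Choose smooth functions $g_B$ and $g_Q$ with values in $[0,1]$ as follows. For $B\subset\Gamma$, $g_B=1$ when $D_B\ge2c_1\sqrt\eta\,\ell$, and $g_B=0$ below half this value. For $Q$ in a collar block labeled $s$, $g_Q=1$ when $d_Q^s\le\delta$, and $g_Q=0$ when $d_Q^s\ge2\delta$. These are translates of finitely many functions, each constant outside a compact set, so their derivatives are bounded. Set
\[
Y=\sum_{B\subset\Gamma}(1-g_B)+\frac{C_1m^2}{\sqrt\eta\,\ell^2}\sum_{Q\subset\Col}(1-g_Q).
\]

We have $\psi^{\rm in}=\psi$ on $\hat B$ for $B\subset\Gamma$, and each site lies in at most four enlarged blocks. Rigidity therefore gives $E(\psi^{\rm in})\ge c\sqrt\eta\,\ell\sum_Bg_B$. By \refeq{Tail}, the primed sum in \refeq{Cost} is at most $Cm^2\sum_Q(1-g_Q)+C\Delta_X$. For a suitable $C_1$, independent of $\eta$, $m$, and $\ell$, averaging \refeq{Gain} over $k$ yields
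\[
C\Delta_X(\psi)\ge\sqrt\eta\,\ell\,[N-Y(\psi)]-C\vartheta\ell N
\]
for every $\psi$. On the event in question, $Y\le8C_1\sqrt\eta\,N$.

We now fix the parameters in order. Choose $\eta$ so that $8C_1\sqrt\eta\le\frac14$. Choose $m$ and $\kappa_0$ so that $C\vartheta\le\sqrt\eta/8+o(1)$ for $\kappa\le\kappa_0$. Then choose $\ell$ to satisfy \refeq{Wall}. For small $\eps$, \refeq{Tilt} implies $\Ex_{\lambda'Y}Y\ge3N/4$ for all $0\le\lambda'\le\lambda$. Integrating over $\lambda'$, as in Herbst's argument \cite{Ledoux}, gives $\Ex\,\ee^{-\lambda Y}\le\ee^{-3\lambda N/4}$. Markov's inequality for the event $Y\le N/4$ proves \refeq{Peierls}.

It remains to sum over walls, treating separately those that may wind around the torus, as is usual in contour methods \cite{Borgs}. We may assume $L\ge8\ell$, since bounded $L$ is already covered. Split the impure blocks into clusters connected by touching. Call a cluster \emph{small} if it fits in a square of side $L/2$, and \emph{large} otherwise. Let $\Gamma$ be one small cluster, or the union of all large ones. To apply \refeq{Peierls}, we must check that the collar carries a single label in each component of $\Gamma^{\rm c}$.

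Let $I(B)\in\mathbb R^M$ be the $s$th unit vector on pure blocks labeled $s$, and zero on impure blocks. For a small cluster $\Gamma$, keep only the differences of $I$ across touching pairs with a member in $\Gamma$. These sum to zero around every triangle of touching blocks, and along any row or column that misses $\Gamma$. They are therefore the differences of a function $I_\Gamma$, which we take to vanish outside the smallest rectangle containing $\Gamma$. It is constant on each component of $\Gamma^{\rm c}$, while $I-I_\Gamma$ is constant on $\Gamma\cup\Col$. This proves the claim for small clusters. The remainder $I-\sum_{\rm small}I_\Gamma$ equals $I$ on the large clusters and their collars, and is locally constant off the large clusters. This proves it for their union.

If there is no large cluster, the remainder is constant. Two pure blocks can then have different labels only if one lies in the rectangle of a small cluster. There are at most $C^N$ such labeled clusters of $N$ blocks. With $n=L/\ell$, a large cluster has more than $n/2$ blocks. Two given blocks are thus pure with different labels with probability at most
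\[
\sum_{N\ge1}C^N\ee^{-\lambda N/2}+\exp\Big(n^2\!\sum_{N>n/2}\!C^N\ee^{-\lambda N/2}\Big)-1 .
\]
For large $\lambda$ this is below $C\ee^{-\lambda/2}$, uniformly in $n$. Every $q\times q$ square lies in some $\hat B$. With probability $1-o(1)$ we have $d_{\hat B}\le\delta$, in which case $B$ is pure and has the label of the square. We conclude that
\begin{equation}\label{Boot}
\kappa\le\kappa_0\quad\Longrightarrow\quad\kappa\le C\ee^{-\lambda/2}+o(1).
\end{equation}

Continuity removes the hypothesis. Fix $\lambda$ and then $\eps_0$, independently of $L$, so that the last bound is below $\kappa_0/2$ for $\eps<\eps_0$. At fixed $L$, the Gibbs state, and hence $\kappa$, is continuous on this connected region of $(u,\tau)$. Moreover $\kappa\to0$ as $\eps\to0$. By \refeq{Boot}, $\kappa$ cannot cross the interval $(\kappa_0/2,\kappa_0]$, so $\kappa\le\kappa_0/2$ throughout, for every $L$. Since $\lambda$ in \refeq{Boot} is arbitrary, $\kappa\to0$ uniformly in $L$.

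Any two windows of fixed size are therefore close to the same circle with probability $1-o(1)$, though their phases may differ. Symmetry gives $\pi_s=1/M+O(\kappa)$. The observables in \refeq{Main} do not depend on the phases, and large fields and reordering contribute $O(\eps)$. This completes the proof of \refeq{Main}.


The result has definite limits. The thresholds for $\eps$ and $\gamma$ are not explicit, and we make no claim at the densities $\rho\approx1$ considered in Ref.~\cite{Powell}. We do not prove condensation at $T=0$ or justify the Bogoliubov spectrum. At fluxes other than those listed, the conclusion depends on the test following \refeq{Beta}, or on another proof of rigidity.

Within its range, \refeq{Main} determines the order seen by site-resolved probes. At $\alpha=\frac12$, the correlation of two link currents is $\pm2t^2\rho^2[1+o(1)]$ at any separation, with the sign set by the checkerboard. At $\alpha=\frac13$ and $\frac25$, the density has a Bragg peak at $\boldsymbol G=\frac{2\pi}q(1,1)$. Half of the $2q$ patterns contribute, so that, uniformly in $L$,
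\[
\lim_{\gamma\to0}\lim_{\eps\to0}\frac{\big\langle|\sum_j\ee^{\ii\boldsymbol G\cdot\rv_j}n_j|^2\big\rangle}{(\rho L^2)^2}=\frac{w_*}2 .
\]
This equals $(2-\sqrt3)/16$ and $(7-3\sqrt5)/64$, respectively.

In summary, the spatial symmetry breaking predicted for the Hofstadter superfluid is a property of the exact Bose-Hubbard model at high density. It requires no assumption about the period or existence of a condensate, and it persists over a range of temperatures where condensation is forbidden.

\end{document}
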